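\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Mt}{M_{\mathrm t}}
\newcommand{\Mf}{M_{\mathrm f}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\claim}[1]{\medskip\noindent\underline{\textbf{Claim #1:}} }
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
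\newtheorem{exmp}{Example}

\begin{document}

\begin{center}
\textbf{IWASAWA THEORY OF JACOBIANS IN NON-ABELIAN TOWERS OF GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}
In a tower of graphs or number fields whose group is a non-abelian $p$-adic Lie group of dimension $d$, the growth of class groups has been known in general only to first order: modulo $p^n$, the $n$th group has $p$-exponent $\mu p^{dn}+O(np^{(d-1)n})$ when the Iwasawa module is torsion. We find the second term. In every such tower of graphs, the error divided by $p^{(d-1)n}$ converges to a limit $\nu\in[0,\infty]$, and it grows linearly in $n$ exactly when a real invariant $\lambda$ is positive. The same holds for every finitely generated torsion Iwasawa module once its $p$-power torsion is split off, and this applies to class groups. The proof rests on an exact Iwasawa formula for a regularized Dieudonn\'e determinant.

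\section{Introduction}

The Jacobian $\JJ(X)$ of a finite connected graph $X$ (loops and multiple edges are allowed) is a finite abelian group with as many elements as $X$ has spanning trees. In towers of coverings its Sylow $p$-subgroup $\JJ_p(X)$ behaves like a $p$-class group. For a finite $p$-group $W$, write $e(W)=\log_p|W|$. Gonet \cite{Gon} and McGown--Valli\`eres \cite{MV} proved Iwasawa's formula $e(\JJ_p(X_n))=\mu p^n+\lambda n+\nu$, $n\gg0$, for $\ZZ_p$-towers of graphs. Polynomial formulas for $\ZZ_p^d$-towers followed \cite{DV,KM1,Kat}. For $\ZZ_p^d$-extensions of number fields, Cuoco--Monsky \cite{CM} and Monsky \cite{Mon} showed that the $p$-exponent of the class number is
$$
\mu p^{dn}+\lambda np^{(d-1)n}+\alpha p^{(d-1)n}+O(np^{(d-2)n}).
$$

These results depend on characters and characteristic power series, which are not available for a non-abelian group. Let $G$ be a uniform pro-$p$ group of dimension $d$, and let $G_n=G^{p^n}$. (Every compact $p$-adic Lie group has an open normal subgroup of this kind.) The general result here is due to Perbet \cite{Per}: a finitely generated torsion $\ZZ_p[[G]]$-module $M$ satisfies
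\begin{equation}\label{perbet}
e(M_{G_n}/p^n)=\mu p^{dn}+O(np^{(d-1)n}).
\end{equation}
The error term absorbs both the $\lambda$-term and the $\alpha$-term. The Main Theorem of this paper resolves it.

\begin{Theorem}\label{main}
Let $X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ be a $G$-tower of connected graphs (Definition \ref{tower}), where $G$ is uniform of dimension $d\ge2$. There are an integer $\mu\ge0$, a real number $\lambda\ge0$ and an element $\nu\in[0,\infty]$ with the following property. Let $m_n$ be integers with $m_n\to\infty$ and $m_n=O(n)$, and define $u_n$ by
$$
e\bigl(\JJ_p(X_n)/p^{m_n}\bigr)=\mu p^{dn}+u_n\,p^{(d-1)n}.
$$
Then:
\begin{enumerate}
\item[(1)] $\lim u_n=\nu$;
\item[(2)] if $m_n\le n$, then $\displaystyle\frac{\lambda}{2d+1}\le\liminf\frac{u_n}{m_n}\le\limsup\frac{u_n}{m_n}\le\lambda$.
\end{enumerate}
\end{Theorem}

No hypothesis is placed on the prime, the base graph or the Lie algebra of $G$. The theorem is a case of the following refinement of \eqref{perbet}.

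\begin{Theorem}\label{modules}
Let $G$ be uniform of dimension $d\ge2$, let $M$ be a finitely generated torsion $\ZZ_p[[G]]$-module, and let $\Mt$ be its $p$-power torsion submodule. There are invariants $\lambda(M)\in[0,\infty)$ and $\nu(M)\in[0,\infty]$, additive in short exact sequences, such that (1) and (2) hold for the numbers $u_n$ defined by
$$
e\bigl(M_{G_n}/p^{m_n}\bigr)=e\bigl((\Mt)_{G_n}\bigr)+u_n\,p^{(d-1)n}.
$$
Moreover $e((\Mt)_{G_n})=\mu(M)p^{dn}+O(p^{(d-1)n})$, and this error is $O(p^{(d-2)n})$ if $M$ has projective dimension at most one.
\end{Theorem}

Thus $\nu$ is the non-commutative counterpart of Monsky's $\alpha$, and the error term in \eqref{perbet} has the full order $np^{(d-1)n}$ if and only if $\lambda>0$. Corollary \ref{fields} carries this over to class groups. Theorem \ref{main} describes the whole group $\JJ_p(X_n)$ whenever its exponent is $p^{O(n)}$. In general the reduction modulo $p^{m_n}$ cannot be dropped: in Example \ref{wild}, $\mu=0$ and yet $e(\JJ_p(X_n))$ has order $p^{dn}$. On the other hand, for a fixed base graph and all but finitely many $p$, every tower has $\nu<\infty$ (Proposition \ref{large}). Two things are not proved here: that $u_n/n$ converges when $\lambda>0$, and that $e((\Mt)_{G_n})$ has a second term for arbitrary $M$.

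For non-abelian towers of graphs, Kleine and M\"uller \cite{KM2} constructed the Iwasawa module and proved a main conjecture. Growth in $\ZZ_p^{d-1}\rtimes\ZZ_p$-extensions, under finiteness and ramification hypotheses, is studied in \cite{Lei,LL}. To our knowledge no second-order result was known for a general uniform group.

The idea of the proof is to replace the trivial character of $G_n$ by the generic point of a disc of radius $p^{-s}$ around it. The determinant regularized in this way satisfies an \emph{exact} Iwasawa formula. To see this we descend from $G_n$ to a subgroup $G_j$ depending only on $s$, where the determinant splits over finitely many discs. A concavity argument shows that each piece can be read modulo $p$, where it no longer depends on $n$. Several ingredients are borrowed. Our valuations are recentered versions of those of Lazard \cite{Laz} and Schneider--Teitelbaum \cite{ST}. The polynomiality in Lemma \ref{concave} is modeled on a theorem of Sato and Kashiwara \cite{SK} about differential operators. Comparing a group ring with a maximal order goes back to \cite{CM}, and viewing $\ZZ_p[\zeta]/p$ as a quotient of $\FF_p[[T]]$ is the principle behind fields of norms.

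Section \ref{prelim} collects the background. Section \ref{iwasawa} proves the exact formula and the two theorems, and ends with the applications and the example.

\section{Preliminaries}\label{prelim}

Section \ref{uniform} fixes notation for Iwasawa algebras and bounds their homology. Section \ref{graphs} attaches a module to a tower of graphs, and Section \ref{dets} recalls determinants over skew fields. Throughout, $v$ is the $p$-adic valuation with $v(p)=1$.

\subsection{Uniform Groups and Iwasawa Algebras}\label{uniform}

Put $\varepsilon=1$ if $p$ is odd and $\varepsilon=2$ if $p=2$. A finitely generated pro-$p$ group $G$ is \emph{uniform} if it is torsion-free and $[G,G]\subseteq G^{p^\varepsilon}$. Fix such a group, of dimension $d\ge2$, with generators $g_1,\dots,g_d$. We use the following standard facts; see \cite{DDMS,Laz}.

The subgroup $G_k=G^{p^k}$ is uniform and normal of index $p^{dk}$, and
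$$
[G,G_k]\subseteq G_{k+1},\qquad [G_k,G_k]\subseteq G_{2k+\varepsilon}.
$$
With $h_i=g_i^{p^k}$, the map $x\mapsto h_1^{x_1}\cdots h_d^{x_d}$ is a homeomorphism $\ZZ_p^d\to G_k$. It takes congruence classes modulo $p^l$ to cosets of $G_{k+l}$.

Put $\Lambda_k=\ZZ_p[[G_k]]$, $\Lambda=\Lambda_0$ and $\Omega=\Lambda/p$. These are Noetherian local domains of finite global dimension. The graded ring of $\Omega$ for its maximal ideal is $\FF_p[x_1,\dots,x_d]$, where $x_i$ is the class of $g_i-1$.

Modules are right modules, and matrices act on the left of column vectors. For a finitely generated torsion $\Lambda$-module $M$ we put $\Mf=M/\Mt$ and $\mu(M)=\sum_i\operatorname{rank}_\Omega(p^i\Mt/p^{i+1}\Mt)$. The ring $\Lambda$ is free of rank $p^{dk}$ over $\Lambda_k$, on coset representatives. For $A\in M_r(\Lambda)$ we write $A_k$ for the matrix over $\Lambda_k$ of $A$ acting on $\Lambda^r$.

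The next lemma is a version of Harris's estimate \cite{Har}.

\begin{Lemma}\label{harris}
If $W$ is a finitely generated $\Omega$-module and $i\ge0$, then $\dim H_i(G_n,W)=O(p^{(d-i)n})$.
\end{Lemma}

\begin{proof}
Let $R=\gr\Omega$, $q=p^n$ and $R_q=R/(x_1^q,\dots,x_d^q)=\gr\FF_p[G/G_n]$. Lifting a graded free resolution of $\gr W$ gives $\dim H_i(G_n,W)\le\dim\Tor_i^R(\gr W,R_q)$. Since $R_q$ is self-dual, this equals $\dim\Ext^i_R(\gr W,R_q)$. By the usual spectral sequence it is at most $\sum_{k\ge0}\dim\Tor_k^R(W_{i+k},R_q)$, where $W_l=\Ext^l_R(\gr W,R)$ has Krull dimension at most $d-l$.

It remains to see that the Koszul homology of $x_1^q,\dots,x_d^q$ on a graded module of Krull dimension $\delta$ has dimension $O(q^\delta)$. Extending scalars and changing variables linearly preserves the ideal $(x_1^q,\dots,x_d^q)$, so we may assume that $x_1,\dots,x_\delta$ is a system of parameters. Replacing one $x_i$ by $x_i^q$ multiplies the total dimension of Koszul homology by at most $q$, and adjoining a further element at most doubles it.
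\end{proof}

\subsection{Voltage Towers and Their Jacobians}\label{graphs}

Let $X$ be a finite connected graph with vertices $v_1,\dots,v_r$. Its Laplacian has cokernel $\ZZ\oplus\JJ(X)$, and the product of the nonzero eigenvalues of the Laplacian is $r\,|\JJ(X)|$.

\begin{definition}\label{tower}
A \emph{voltage assignment} is a map $\alpha$ from the oriented edges of $X$ to $G$ that takes opposite edges to inverse elements. Its \emph{$G$-tower} consists of the graphs $X_n$ with vertices $(v_i,g)$, $g\in G/G_n$, in which each edge $\eta$ from $v_i$ to $v_j$ gives, for every $g$, an edge joining $(v_i,\alpha(\eta)g)$ to $(v_j,g)$.
\end{definition}

Every compatible system of Galois covers with groups $G/G_n$ has this form. Define $A\in M_r(\Lambda)$ by
$$
A_{ij}=\delta_{ij}\deg v_i-\sum_{\eta:\,v_i\to v_j}\alpha(\eta).
$$
The Laplacian of $X_n$ is $A$ acting on $\ZZ[G/G_n]^r$. The following is also in \cite{KM2}.

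\begin{Lemma}\label{pic}
If all $X_n$ are connected, then $M=\Lambda^r/A\Lambda^r$ is torsion of projective dimension one, and $M_{G_n}\cong\ZZ_p\oplus\JJ_p(X_n)$.
\end{Lemma}

\begin{proof}
The kernel of $A$ on $\ZZ_p[G/G_n]^r$ is spanned by the sum of all vertices. This sum projects to $p^d$ times the corresponding sum for $X_{n-1}$. So the inverse limit of the kernels is zero, and $A$ is injective on $\Lambda^r$. The rest is immediate.
\end{proof}

\subsection{Determinants}\label{dets}

An invertible matrix $B$ over a skew field is a product of elementary matrices and one matrix $\operatorname{diag}(1,\dots,1,z)$. The class of $z$ modulo commutators is the Dieudonn\'e determinant $\det B$, and it is multiplicative.

Suppose that the skew field has a discrete valuation $w$, with valuation ring $\VV$ and a central uniformizer $\pi$. For a $\VV$-module $W$ of finite length, let $\len W$ be $w(\pi)$ times its length. Matrices over $\VV$ have a Smith normal form, so an invertible $B$ with entries in $\VV$ satisfies $w(\det B)=\len\coker B$.

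\section{Uniform Towers and Iwasawa Theory}\label{iwasawa}

In Section \ref{vals} we attach valuations to discs and prove concavity in the radius. Section \ref{exact} proves the exact formula for a square matrix, and Section \ref{fg} extends it to torsion modules. Theorems \ref{main} and \ref{modules} are proved in Section \ref{proofs}.

\subsection{Valuations Attached to Discs}\label{vals}

Let $E/\QQ_p$ be a finite extension with integers $\OO$, uniformizer $\pi$ and residue field $\FF$. For $c\in1+\pi\OO$ and $\rho>0$, the \emph{Gauss valuation} of $\sum b_l(Z-c)^l$ on the disc $D(c,\rho)$ is $\min_l(v(b_l)+l\rho)$.

Fix $k\ge0$ and $c_1,\dots,c_d\in1+\pi\OO$. Put $h_i=g_i^{p^k}$ and $y_i=h_i-c_i$. The coordinates on $G_k$ identify $\OO[[G_k]]$, as a topological $\OO$-module, with a power series ring in $d$ variables. Hence each element is uniquely a series $\sum b_\beta y^\beta$, with $b_\beta\in\OO$ and $y^\beta=y_1^{\beta_1}\cdots y_d^{\beta_d}$. Put
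$$
w\Bigl(\sum b_\beta y^\beta\Bigr)=\min_\beta\bigl(v(b_\beta)+\rho|\beta|\bigr).
$$

\begin{definition}
The triple $(k,c,\rho)$ is \emph{admissible} if $Z^{p^{k+\varepsilon}}-1$ has Gauss valuation greater than $2\rho$ on each disc $D(c_i,\rho)$.
\end{definition}

\begin{Lemma}\label{valuation}
If $(k,c,\rho)$ is admissible, then $w$ is a valuation on $\OO[[G_k]]$. The product $xx'$ of nonzero elements differs from their product as commutative power series by an element of valuation greater than $w(x)+w(x')$.
\end{Lemma}

\begin{proof}
Let $F'_\gamma=\{x:w(x)\ge\gamma\}$. Let $F_\gamma$ be the closed $\OO$-span of all words $b\,y_{i_1}\cdots y_{i_l}$, in any order, with $v(b)+l\rho\ge\gamma$. Then $F'_\gamma\subseteq F_\gamma$ and $F_\gamma F_{\gamma'}\subseteq F_{\gamma+\gamma'}$. The $F_\gamma$ shrink to zero, because the $y_i$ lie in the maximal ideal.

The elements $h_{i'}h_i$ and $h_ih_{i'}$ lie in one coset of $G_{2k+\varepsilon}$, so their coordinates agree modulo $p^{k+\varepsilon}$. By admissibility, $y_{i'}y_i-y_iy_{i'}=h_{i'}h_i-h_ih_{i'}$ lies in $F'_{2\rho+\delta}$ for some $\delta>0$. So sorting a word of $F_\gamma$ changes it by an element of $F_{\gamma+\delta}$, and $F_\gamma\subseteq F'_\gamma+F_{\gamma+\delta}$. Iterating gives $F_\gamma=F'_\gamma$, as $F'_\gamma$ is closed. Sorting the words in $xx'$ now proves the second assertion. The first follows because the Gauss valuation is multiplicative on commutative power series.
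\end{proof}

The valuation extends to the skew field of fractions $\cQ_k$ of $\OO[[G_k]]$. Suppose that $\rho=v(\varpi)$ with $\varpi\in E$, and put
$$
t_i=y_i/\varpi,\qquad \BB=\{x\in\OO[[G_k]][1/p]:w(x)\ge0\}.
$$
Then $\BB/\pi^L$ is free over $\OO/\pi^L$ on the ordered monomials $t^\beta$, and $\BB/\pi=\FF[t_1,\dots,t_d]$ is a commutative polynomial ring. The valuation ring of $\cQ_k$ has uniformizer $\pi$ and residue field $\FF(t_1,\dots,t_d)$. The \emph{leading form} $\sigma(z)$ of $z\in\cQ_k^\times$ is the residue of $z\pi^{-w(z)/v(\pi)}$. It is multiplicative, so $\sigma(\det B)$ is defined.

Now take $k=n\ge1$, all $c_i=1$, and $\rho=s$ rational with $0<s\le n$. This triple is admissible, since $\min_{0\le i\le n+\varepsilon}(n+\varepsilon-i+p^is)>2s$. We write $w_{n,s}$ for the valuation and $\VV_{n,s}$ for its valuation ring. For a finitely generated torsion $\Lambda$-module $M$, which is also torsion over $\Lambda_n$, put
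$$
\Delta_n(M,s)=\len\bigl(M\otimes_{\Lambda_n}\VV_{n,s}\bigr).
$$

\begin{Lemma}\label{concave}
The function $s\mapsto\Delta_n(M,s)$ is independent of $E$, and is nonnegative, nondecreasing and concave. If $p^mM=0$ and $s\ge m$, then $\Delta_n(M,s)=e(M_{G_n})$.
\end{Lemma}

\begin{proof}
The last assertion holds because $G_n$ maps to $1$ in $\VV_{n,s}/p^m$ when $s\ge m$.

Choose a presentation matrix of $M$ over $\Lambda_n$. By Nakayama's lemma, $\Delta_n(M,s)$ is the minimum of $w_{n,s}(\det B)$ over its maximal square submatrices $B$ that are invertible over $\cQ_n$. So it suffices to treat one such $B$.

Write $\det B=xy^{-1}$ with $x,y\in\Lambda_n$. Then $w_{n,s}(\det B)=w_{n,s}(x)-w_{n,s}(y)$ is independent of $E$ and piecewise linear in $s$, with rational break points. At a rational $s$, the left slope of $w_{n,s}(x)$ is the degree of the polynomial $\sigma(x)$, and the right slope is its order of vanishing at the origin. Suppose that $\sigma(\det B)=\sigma(x)/\sigma(y)$ is a polynomial. Then the left and right slopes of $w_{n,s}(\det B)$ are its degree and its order, which proves concavity and monotonicity.

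We show that $\sigma(\det B)$ is a polynomial for every matrix $B$ over $\BB$ that is invertible over $\cQ_n$, by induction on $w(\det B)$. If $w(\det B)=0$, then $\sigma(\det B)$ is the determinant of $B\bmod\pi$. Otherwise $B\bmod\pi$ is singular. Given an irreducible $P\in\FF[t_1,\dots,t_d]$, choose a vector $u$ over $\BB$ with $Bu\equiv0\pmod\pi$ and with some entry $u_i$ whose residue $\bar u_i$ is prime to $P$. Replace the $i$th column of $B$ by $Bu/\pi$. This gives a matrix over $\BB$ with determinant $\det B\cdot u_i/\pi$. By induction $\sigma(\det B)\,\bar u_i$ is a polynomial. Hence $\sigma(\det B)$ has no pole along $P$.
\end{proof}

\subsection{An Exact Formula}\label{exact}

For $j\ge0$ put $s_j=j+\frac p{p-1}$, so that $j+1<s_j\le j+2$.

\begin{proposition}\label{key}
Let $A\in M_r(\Lambda)$ be injective modulo $p$. There are a constant $C$ and rational numbers $U_0,U_1,\dots$ such that, whenever $n\ge(2d+1)j+C$,
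$$
w_{n,s_j}(\det A_n)=U_j\,p^{(d-1)n},
$$
and $p^{d(j+2)+1}$ kills the cokernel of $A_n$ over $\VV_{n,s_j}$.
\end{proposition}

The proof takes five claims. Fix $j\ge0$ and $n\ge2j+3$. Let $\zeta$ be a primitive $p^n$th root of unity, $E=\QQ_p(\zeta)$ and $\pi=\zeta-1$, so that $1/v(\pi)=(p-1)p^{n-1}$. Put
$$
q=p^{n-j},\qquad N=p^{n-2j},\qquad \varpi=\pi^{p^{2j}},\qquad \rho=v(\varpi),\qquad c_a=\zeta^{p^ja}\quad(0\le a<p^j).
$$
Then $N\rho=p/(p-1)$ and $2\rho<1$. On $D_a=D(c_a,\rho)$ the function $Z-1$ has valuation at least $p^jv(\pi)$. So $Z^{p^{j+\varepsilon}}-1$ has valuation at least $\min(p^\varepsilon\rho,1)>2\rho$ there.

Hence each $\ba\in I=\{0,\dots,p^j-1\}^d$ gives an admissible triple $(j,(c_{a_1},\dots,c_{a_d}),\rho)$. Denote its valuation on $\cQ_j$ and the associated rings and residue field by $w_\ba$, $\BB_\ba$, $\VV_\ba$ and $\kappa_\ba$. Write $w$, $\VV$, $\kappa$ for $w_{n,s_j}$, its valuation ring in $\cQ_n$ and its residue field. We put $h_i=g_i^{p^j}$. As a right $\cQ_n$-space, $\cQ_j$ has the basis $h_1^{x_1}\cdots h_d^{x_d}$, $0\le x_i<q$.

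\claim1 Each $w_\ba$ restricts to $w$ on $\cQ_n$. The monomials $t^l$ with $0\le l_i<N$ form a $\kappa$-basis of $\kappa_\ba$.

\begin{proof}
The $c_a^N$ are the $p^j$th roots of unity, so $Z^q-1=\prod_a(Z^N-c_a^N)$. The roots of $Z^N-c_a^N$ lie in $D_a$, and $v(c_a-c_{a'})<\rho$ for $a'\ne a$. On $D_a$, therefore, $Z^N-c_a^N$ has valuation $N\rho$ and a leading form of degree $N$. The cofactor
$$
R_a=(Z^q-1)/(Z^N-c_a^N)
$$
has a constant leading form on $D_a$, and valuation $v(R_a(c_a))=j$.

It follows that $w_\ba(h_i^q-1)=j+N\rho=s_j$, and that $\sigma(h_i^q-1)$ is a polynomial of degree $N$ in $t_i$ alone. These $d$ polynomials are algebraically independent, and $h_i^q=g_i^{p^n}$. So $w_\ba$ is given on $\OO[[G_n]]$ by the formula defining $w$, and $\kappa$ is the subfield generated by these polynomials.
\end{proof}

Let $\widetilde\VV=\bigcap_\ba\VV_\ba$, and let $\LL$ be the right $\VV$-span of $G_j$ in $\cQ_j$. Then $\Lambda^r\otimes_{\Lambda_n}\VV=\LL^{r'}$ with $r'=rp^{dj}$, and $A$ acts on it through $A_j$.

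\claim2 The right $\VV$-module $\widetilde\VV$ is free of rank $q^d$, and $p^{d(j+2)}\widetilde\VV\subseteq\LL\subseteq\widetilde\VV$.

\begin{proof}
For $0\le l<N$ put
$$
b_{a,l}(Z)=p^{-j}R_a(Z)\bigl((Z-c_a)/\varpi\bigr)^l .
$$
On $D_a$ this has valuation $0$, and its leading form is a nonzero constant times $t^l$. On another disc $D_{a'}$, put $\rho'=v(c_a-c_{a'})<\rho$. There the valuation of $b_{a,l}$ is
$$
-j+(s_j-N\rho')+l(\rho'-\rho)=(N-l)(\rho-\rho')>0 .
$$
By Claim 1, the $q^d$ products $b_{a_1,l_1}(h_1)\cdots b_{a_d,l_d}(h_d)$ therefore lie in $\widetilde\VV$ and map to a $\kappa$-basis of $\prod_\ba\kappa_\ba$. So a combination $z$ of them, with right coefficients in $\cQ_n$, has $\min_\ba w_\ba(z)$ equal to the least valuation of a coefficient. They are thus independent, hence a basis of $\cQ_j$ over $\cQ_n$, and a basis of $\widetilde\VV$ over $\VV$. Finally $p^{j+2}b_{a,l}\in\OO[Z]$, because $l\rho<2$.
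\end{proof}

\claim3 $w(\det A_n)=N^d\sum_{\ba\in I}w_\ba(\det A_j)$.

\begin{proof}
For $\mathbf m\in\ZZ^I$ consider the $\VV$-lattice
$$
\mathcal I(\mathbf m)=\{z\in\cQ_j: w_\ba(z)\ge m_\ba v(\pi)\text{ for all }\ba\}.
$$
Raising one $m_\ba$ by $1$ gives a sublattice with quotient embedded in $\kappa_\ba$, so of colength at most $N^d$. Raising all of them by $1$ gives $\pi\mathcal I(\mathbf m)$, of colength $q^d=|I|N^d$. Hence every single step has colength exactly $N^d$.

For $z\in\cQ_j^\times$ we have $z\widetilde\VV=\mathcal I(\mathbf m)$, where $m_\ba v(\pi)=w_\ba(z)$. So left multiplication by $z$, viewed over $\cQ_n$, has a determinant of valuation $N^d\sum_\ba w_\ba(z)$. This is the asserted formula for $1\times1$ matrices. Both sides of the formula define homomorphisms on $GL_{r'}(\cQ_j)$ that vanish on elementary matrices, so it holds for $A_j$.
\end{proof}

Put $k_\ba=w_\ba(\det A_j)/v(\pi)$. This is a nonnegative integer.

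\claim4 There is an integer $e_0\ge1$, depending only on $A$, such that $k_\ba<L:=e_0(j+2)p^{2dj}$.

\begin{proof}
Since $A$ is injective modulo $p$, it is invertible over the ring of the $p$-adic valuation on the fraction field of $\Lambda$. So $\det A=xy^{-1}$ with $x,y\in\Lambda\setminus p\Lambda$. Choose $e_0\ge1$ such that some monomial of degree at most $e_0$ in the $g_i-1$ occurs in $x$ with a unit coefficient. Claim 3 for $j=0$ gives
$$
w_{n,s_0}(\det A_n)\le p^{dn}e_0v(\pi)=e_0s_0\,p^{(d-1)n}.
$$
By Lemma \ref{concave}, applied to $\coker A$, it follows that $w_{n,s_j}(\det A_n)\le e_0s_jp^{(d-1)n}$. Claim 3 for $j$ now gives $k_\ba\le e_0s_jp^{(d-1)n}N^{-d}/v(\pi)<L$.
\end{proof}

Since $j+2\le p^{j+1}$, there is a constant $C\ge3$ such that
\begin{equation}\label{range}
L+2p^{2j}\le(p-1)p^{n-1}\qquad\text{whenever }n\ge(2d+1)j+C.
\end{equation}

\claim5 In the range \eqref{range}, $k_\ba$ is independent of $n$.

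\begin{proof}
By \eqref{range}, sending $T$ to $\pi$ identifies $\FF_p[T]/T^{L'}$ with $\OO/\pi^{L'}$ for all $L'\le L+2p^{2j}$. Expand a fixed element of $\Lambda_j$ in the variables $y_i=h_i-(1+\pi)^{p^ja_i}$. The coefficient of $y^\beta$ is then $b_\beta(\pi)$ for a series $b_\beta\in\ZZ_p[[T]]$ that does not depend on $n$. Applied to $h_{i'}h_i-h_ih_{i'}$, this gives
\begin{equation}\label{relations}
t_{i'}t_i-t_it_{i'}=\sum_\beta b_\beta(\pi)\,\pi^{(|\beta|-2)p^{2j}}\,t^\beta .
\end{equation}
The coefficients on the right lie in $\pi\OO$. Modulo $\pi^L$ almost all of them vanish, and they are determined by the $b_\beta$ modulo $(p,T^{L+2p^{2j}})$.

The algebra over $\FF_p[T]/T^L$ with generators $t_i$ and relations \eqref{relations} is commutative modulo $T$, so it is spanned by ordered monomials. It maps onto $\BB_\ba/\pi^L$, where these monomials are a basis, so the map is an isomorphism. Thus the ring $\BB_\ba/\pi^L$ is independent of $n$. By the same expansion, so are the entries of $A_j$ in it.

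Every element of $\VV_\ba$ is $xy^{-1}$ with $x\in\BB_\ba$ and $y\in\BB_\ba\setminus\pi\BB_\ba$, and $\BB_\ba/\pi^L$ injects into $\VV_\ba/\pi^L$. So $\VV_\ba/\pi^L$ is the ring of fractions of $\BB_\ba/\pi^L$ with respect to the elements not divisible by $\pi$, and it too is independent of $n$. By Claim 4, $k_\ba$ is the length of the cokernel of $A_j$ over this ring.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Claims 3 and 5,
$$
w(\det A_n)=N^dv(\pi)\sum_\ba k_\ba=U_j\,p^{(d-1)n},\qquad\text{where}\quad U_j=\frac{p^{1-2dj}}{p-1}\sum_\ba k_\ba .
$$
Since $k_\ba v(\pi)<1$ for every $\ba$, the matrix $pA_j^{-1}$ has entries in $\widetilde\VV$. By Claim 2, $p^{d(j+2)+1}A_j^{-1}$ maps $\LL^{r'}$ into itself.
\end{proof}

\subsection{Finitely Generated $\Lambda$-Modules}\label{fg}

For given $n$ and $j$ and a finitely generated torsion $\Lambda$-module $M$, put
$$
H_i(M)=\Tor_i^{\Lambda_n}(M,\VV_{n,s_j}),\qquad \chi(M)=\sum_i(-1)^i\len H_i(M).
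$$
So $\len H_0(M)=\Delta_n(M,s_j)$, and $\chi$ is additive in short exact sequences. If $M$ has projective dimension at most one, it is the cokernel of an injective square matrix, and $H_i(M)=0$ for $i\ge1$.

\begin{proposition}\label{general}
There are an integer $C\ge3$ and rational numbers $U_j(M)$ such that, whenever $n\ge(2d+1)j+C$:
\begin{enumerate}
\item[(a)] $\chi(M)=\mu(M)p^{dn}+U_j(M)p^{(d-1)n}$;
\item[(b)] $p^{dj+C}$ kills every $H_i(M)$;
\item[(c)] if $j\ge C$, then $\Delta_n(M,s_j)=e((\Mt)_{G_n})+U_j(M)p^{(d-1)n}+O(jp^{(d-2)n})$, with an implied constant depending only on $M$.
\end{enumerate}
The sequence $U_j(M)$ is nonnegative, nondecreasing and concave in $j$, and additive in $M$.
\end{proposition}

\begin{proof}
Suppose first that $M$ is killed by a power of $p$. Then (b) is clear. The module $M$ has a finite filtration by $\Omega$-modules, each of these has a finite free $\Omega$-resolution, and $\chi(\Omega)=p^{dn}$. So (a) holds with $U_j(M)=0$.

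Suppose next that $M$ has no $p$-torsion. We prove (a), and that $p^{d(j+2)+1}$ kills every $H_i(M)$, by induction on the projective dimension. If this is at most one, then $M=\coker A$ with $A$ square and injective modulo $p$, and Proposition \ref{key} applies. In general each generator of $M$ is killed by some $f_i\in\Lambda\setminus p\Lambda$. This gives an exact sequence
$$
0\to M'\to M''\to M\to0,\qquad M''=\bigoplus_i\Lambda/f_i\Lambda,
$$
in which $M''$ and $M'$ have no $p$-torsion and $M'$ has smaller projective dimension than $M$. Now $\chi(M)=\chi(M'')-\chi(M')$. Also $H_0(M)$ is a quotient of $H_0(M'')$, and $H_i(M)$ embeds in $H_{i-1}(M')$ for $i\ge1$. This completes the induction.

Still assuming that $M$ has no $p$-torsion, let $P_\bullet$ be a free $\Lambda$-resolution of $M$. Then $P_\bullet/p$ resolves $M/p$ over $\Omega$. The complex $P_\bullet\otimes_{\Lambda_n}\VV_{n,s_j}/\pi$ therefore has homology $H_*(G_n,M/p)\otimes\kappa$, and its homology in degree $i+1$ surjects onto $H_i(M)[\pi]$. By Lemma \ref{harris}, for $i\ge1$ the module $H_i(M)$ has $O(p^{(d-2)n})$ generators. With the bound on the exponent, this gives
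\begin{equation}\label{small}
\len H_i(M)=O\bigl((j+1)p^{(d-2)n}\bigr)\qquad(i\ge1).
\end{equation}
So $\Delta_n(M,s_j)=U_j(M)p^{(d-1)n}+O((j+1)p^{(d-2)n})$. Letting $n\to\infty$, Lemma \ref{concave} shows that $U_j(M)$ is nonnegative, nondecreasing and concave.

For general $M$, the two cases give (a) and (b) with $U_j(M)=U_j(\Mf)$, and (a) implies additivity. Take $C$ so large that $p^C\Mt=0$. For $j\ge C$ we then have $\len H_0(\Mt)=e((\Mt)_{G_n})$ by Lemma \ref{concave}. Now (c) follows from \eqref{small} for $\Mf$ and the exact sequence
\[
H_1(\Mf)\to H_0(\Mt)\to H_0(M)\to H_0(\Mf)\to0.\qedhere
\]
\end{proof}

\begin{definition}
The invariants of $M$ are
$$
\nu(M)=\lim_{j\to\infty}U_j(M)\in[0,\infty],\qquad \lambda(M)=\lim_{j\to\infty}U_j(M)/j\in[0,\infty).
$$
\end{definition}

Both limits exist and are additive by Proposition \ref{general}. Concavity gives $U_j(M)\ge\lambda(M)j$.

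\subsection{The Main Theorem}\label{proofs}

\begin{proof}[Proof of Theorem \ref{modules}]
Let $C$ be as in Proposition \ref{general}. Put $J=\lfloor(n-C)/(2d+1)\rfloor$ and let $C\le j\le J$. Since $j+1<s_j$, Lemma \ref{concave} gives
$$
e(M_{G_n}/p^{j+1})=\Delta_n(M/p^{j+1},s_j)\le\Delta_n(M,s_j).
$$
With $m=dj+C$ we have $s_j\le m\le n$. So part (b) and Lemma \ref{concave} give
$$
\Delta_n(M,s_j)=\Delta_n(M/p^m,s_j)\le\Delta_n(M/p^m,m)=e(M_{G_n}/p^m).
$$
Define $u(n,m)$ by $e(M_{G_n}/p^m)=e((\Mt)_{G_n})+u(n,m)p^{(d-1)n}$. It is nondecreasing and concave in $m$, because $M_{G_n}$ is a sum of cyclic $\ZZ_p$-modules. By part (c), there is $\delta_n=O(np^{-n})$ such that
\begin{equation}\label{sandwich}
u(n,j+1)-\delta_n\le U_j\le u(n,dj+C)+\delta_n\qquad(C\le j\le J).
\end{equation}

We prove (1). Since $m_n\to\infty$, \eqref{sandwich} gives $\liminf u_n\ge U_j$ for every $j$, so $\liminf u_n\ge\nu$. Suppose that $\nu<\infty$. For $m\le J$ we have $u(n,m)\le\nu+\delta_n$. For $m>J$, put $j=\lfloor J/2d\rfloor$ and $m'=dj+C\le J/2+C$. For large $n$, concavity gives
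$$
u(n,m)\le u(n,J)+\frac{m-J}{J-m'}\bigl(u(n,J)-u(n,m')\bigr)\le\nu+\delta_n+\frac{m-J}{J-m'}(\nu-U_j+2\delta_n).
$$
When $m=m_n=O(n)$ the fraction is bounded, and $U_j\to\nu$. Hence $\limsup u_n\le\nu$.

We prove (2). Put $m'=(d+1)C$, so that $u(n,m')\ge-\delta_n$. Fix $j\ge m'$. For $m>j$ and large $n$, concavity gives
$$
u(n,m)\le U_j+\delta_n+m\,\frac{U_j+2\delta_n}{j+1-m'} .
$$
So $\limsup u_n/m_n\le U_j/(j+1-m')$, and this tends to $\lambda$ as $j\to\infty$. If $m_n\le n$, then $j=\lfloor(m_n-C)/(2d+1)\rfloor$ satisfies $j\le J$ and $dj+C\le m_n$. Hence $u_n\ge U_j-\delta_n\ge\lambda j-\delta_n$ for large $n$, which is the lower bound.

Finally take $j=C$. For an $\Omega$-module $W$ we have $\len H_i(W)=\dim H_i(G_n,W)$. So Lemma \ref{harris} gives $\len H_i(\Mt)=O(p^{(d-1)n})$ for $i\ge1$, and
$$
e((\Mt)_{G_n})=\chi(\Mt)+O(p^{(d-1)n})=\mu p^{dn}+O(p^{(d-1)n}).
$$
If $M$ has projective dimension at most one, then $\Delta_n(M,s_j)=\chi(M)$. Comparing (a) with (c) gives the error $O(p^{(d-2)n})$.
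\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{modules} to the module of Lemma \ref{pic}. It has projective dimension one, and $e(M_{G_n}/p^{m_n})=e(\JJ_p(X_n)/p^{m_n})+m_n$. Both $m_n$ and $p^{(d-2)n}$ are $o(p^{(d-1)n})$.
\end{proof}

\begin{Corollary}\label{fields}
Let $K_\infty$ be a Galois extension of a number field, with uniform group $G$ of dimension $d\ge2$, and let $K_n$ be the fixed field of $G_n$. Suppose that only finitely many primes ramify, each with a decomposition group of dimension at least $2$. Suppose also that the unramified Iwasawa module $M$ is torsion. Then (1) and (2) of Theorem \ref{modules} hold with the $p$-class group $\mathrm{Cl}_p(K_n)$ in place of $M_{G_n}$. In particular, if $M$ has no $p$-torsion, then
$$
p^{-(d-1)n}\,e\bigl(\mathrm{Cl}_p(K_n)/p^n\bigr)\longrightarrow\nu(M).
$$
\end{Corollary}

\begin{proof}
Let $\mathcal G_n$ be the Galois group over $K_n$ of the maximal unramified abelian pro-$p$ extension of $K_\infty$. There is an exact sequence
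$$
H_2(G_n,\ZZ_p)\to M_{G_n}\to\mathcal G_n^{\mathrm{ab}}\to G_n^{\mathrm{ab}}\to0,
$$
whose outer terms have boundedly many generators \cite{Laz}. The group $\mathrm{Cl}_p(K_n)$ is the quotient of $\mathcal G_n^{\mathrm{ab}}$ by the inertia groups. Each inertia group embeds in $G$, so has at most $d$ generators. By hypothesis $O(p^{(d-2)n})$ primes of $K_n$ ramify in $K_\infty$. In particular $M$ is finitely generated, by Nakayama's lemma.

If a map $W\to W'$ of finitely generated $\ZZ_p$-modules has kernel and cokernel with at most $k$ generators, then $|e(W/p^m)-e(W'/p^m)|\le km$. Hence $e(\mathrm{Cl}_p(K_n)/p^m)=e(M_{G_n}/p^m)+O(mp^{(d-2)n})$.
\end{proof}

Both kinds of growth occur. For every $G$, the module $\Lambda/(g_1-1)\Lambda$ has $u_n=m_n$, so $\lambda>0$. For graphs, however, $\nu$ is finite outside a finite set of primes that depends only on the base.

\begin{proposition}\label{large}
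Let $b=\prod_i2\deg v_i$ and suppose that $p>2b$. Then every $G$-tower of connected graphs over $X$ has $\mu=\lambda=0$ and $\nu<\infty$. In fact, with $\theta=d+e(\JJ_p(X_1))$,
$$
e(\JJ_p(X_n))=\theta\,\frac{p^{(d-1)n}-1}{p^{d-1}-1}-dn\qquad\text{for all }n\ge0 .
$$
\end{proposition}

\begin{proof}
Replace the voltage of each edge $\eta$ by a commuting variable $z_\eta$, to obtain a matrix $A(z)$. The absolute values of the coefficients of $\Phi=\det A(z)$ have sum at most $b$. For nonzero $a\in\{0,\dots,p-1\}^d$, let $\xi_\eta\in\ZZ_p$ be the scalar product of $a$ with the coordinates of $\alpha(\eta)$.

Modulo $Z^p-1$ we have $\Phi(Z^\xi)=\sum_{l=0}^{p-1}C_lZ^l$ with $C_l\in\ZZ$ and $\sum|C_l|\le b<p$. This polynomial is nonzero at a primitive $p$th root of unity, because $X_1$ is connected. So it is nonzero modulo $p$, with at most $b$ terms. By Vandermonde's determinant, its order $o(a)$ at $Z=1$ over $\FF_p$ is less than $b$.

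Fix $n\ge1$, a primitive $p^n$th root of unity $\zeta$, $E=\QQ_p(\zeta)$ and $\pi=\zeta-1$. Then $\Phi(\zeta^\xi)$ has valuation $o(a)v(\pi)$. As $G_{n-1}/G_n$ is central,
$$
E[G/G_n]=E[G/G_{n-1}]\times\prod_{a\ne0}W_a,
$$
where $g_i^{p^{n-1}}=\zeta^{p^{n-1}a_i}$ in $W_a$, and $\dim W_a=p^{d(n-1)}$.

The triple $(0,(\zeta^{a_i})_i,b\,v(\pi))$ is admissible, because $2b<p$. In $W_a$, the element $g_i$ satisfies a polynomial whose roots are congruent to $\zeta^{a_i}$ modulo $\pi^p$. So $t_i=(g_i-\zeta^{a_i})/\pi^b$ is integral over $\OO$, and the image of the ring $\BB$ in $W_a$ is an order. Over this order $A\equiv A(\zeta^\xi)\pmod{\pi^b}$. Since $o(a)<b$, the determinant of $A$ on $W_a^r$ has valuation $p^{d(n-1)}o(a)v(\pi)$. The product of these determinants is $p^d|\JJ(X_n)|/|\JJ(X_{n-1})|$. Hence
$$
e(\JJ_p(X_n))-e(\JJ_p(X_{n-1}))+d=p^{(d-1)(n-1)}\sum_{a\ne0}\frac{o(a)}{p-1}.
$$
Now sum over $n$, using $|\JJ(X)|\le b<p$. The assertions about $\mu$, $\lambda$ and $\nu$ follow from Theorem \ref{main}.
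\end{proof}

\begin{exmp}\label{wild}
At the remaining primes, $\mu$ need not govern even the leading term of the whole group. Let $p$ be odd, and let $G$ be the uniform group of dimension $3$ generated by $x,y,z$, with $z$ central and $xy=z^pyx$. Put $c=2p$.

Let $X$ have two vertices. At each, place one loop with voltage $x$, one with voltage $z$, and $c$ with voltage $y$. Take a list consisting of $c$ copies of $xy$, one $z$, and $p^2-2p-1$ copies of $1$. For each entry, add an edge from $v_1$ to $v_2$ and an edge from $v_2$ to $v_1$ with that voltage. (This is the familiar way of making a diagonally dominant matrix a summand of a Laplacian.) All $X_n$ are connected. On antisymmetric vectors $A$ acts by $ff^*$, where
$$
f=c+(x-1)y,\qquad f^*=c+y^{-1}(x^{-1}-1).
$$
On symmetric vectors it acts by an element congruent to $(2-x-x^{-1})+2(2-z-z^{-1})$ modulo $p$. Both elements are nonzero modulo $p$, so $\mu=0$. Since $c>2$, the group $\ZZ_p[G/G_n]/ff^*\ZZ_p[G/G_n]$ is finite, and it is a summand of $\JJ_p(X_n)$.

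Let $n\ge1$ and $D=p^{n-1}$. Choose a primitive $p^n$th root of unity $\zeta$ and a $p$th root of unity $\omega$. On a basis $\mathbf e_0,\dots,\mathbf e_{D-1}$ let
$$
z=\zeta,\qquad x\mathbf e_i=\zeta^{pi}\mathbf e_i,\qquad y\mathbf e_i=\mathbf e_{i+1}\ \ (i<D-1),\qquad y\mathbf e_{D-1}=\omega\mathbf e_0 .
$$
This gives $(p-1)p^n$ distinct irreducible representations of $G/G_n$. In each of them $f-c$ and $f^*-c$ are nilpotent, so $ff^*$ has determinant $c^{2D}$. Each occurs $D$ times in the regular representation. Therefore
$$
e(\JJ_p(X_n))\ge2(p-1)p^{3n-2},\qquad\text{whereas}\qquad e(\JJ_p(X_n)/p^n)=O(np^{2n}).
$$
\end{exmp}

\begin{thebibliography}{99}
\bibitem{CM} A. A. Cuoco and P. Monsky, Class numbers in $\ZZ_p^d$-extensions, \emph{Math. Ann.} 255 (1981), 235--258.
\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.
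\bibitem{DV} S. DuBose and D. Valli\`eres, On $\ZZ_\ell^d$-towers of graphs, \emph{Algebr. Comb.} 6 (2023).
\bibitem{Gon} S. R. Gonet, Iwasawa theory of Jacobians of graphs, \emph{Algebr. Comb.} 5 (2022).
\bibitem{Har} M. Harris, $p$-adic representations arising from descent on abelian varieties, \emph{Compositio Math.} 39 (1979); correction, ibid. 121 (2000).
\bibitem{Kat} T. Kataoka, An Iwasawa-type asymptotic formula for multiple $\ZZ_p$-coverings of graphs, arXiv:2606.03579.
\bibitem{KM1} S. Kleine and K. M\"uller, On the growth of the Jacobians in $\ZZ_p^l$-voltage covers of graphs, \emph{Algebr. Comb.} 7 (2024).
\bibitem{KM2} S. Kleine and K. M\"uller, On the non-commutative Iwasawa main conjecture for voltage covers of graphs, arXiv:2307.15395.
\bibitem{Laz} M. Lazard, Groupes analytiques $p$-adiques, \emph{Publ. Math. IH\'ES} 26 (1965).
\bibitem{Lei} A. Lei, Estimating class numbers over metabelian extensions, arXiv:1703.10477.
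\bibitem{LL} D. Liang and M. F. Lim, On the Iwasawa asymptotic class number formula for $\ZZ_p^r\rtimes\ZZ_p$-extensions, arXiv:1803.06095.
\bibitem{MV} K. McGown and D. Valli\`eres, On abelian $\ell$-towers of multigraphs III, \emph{Ann. Math. Qu\'e.} 48 (2024).
\bibitem{Mon} P. Monsky, Fine estimates for the growth of $e_n$ in $\ZZ_p^d$-extensions, \emph{Adv. Stud. Pure Math.} 17 (1989).
\bibitem{Per} G. Perbet, Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques, \emph{Algebra Number Theory} 5 (2011), 819--848.
\bibitem{SK} M. Sato and M. Kashiwara, The determinant of matrices of pseudo-differential operators, \emph{Proc. Japan Acad.} 51 (1975), 17--19.
\bibitem{ST} P. Schneider and J. Teitelbaum, Algebras of $p$-adic distributions and admissible representations, \emph{Invent. Math.} 153 (2003), 145--196.
\end{thebibliography}

\end{document}
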